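\documentclass[11pt,twoside,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\Sf}{\mathcal S^{\mathrm{fin}}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\PreLie}{\mathrm{PreLie}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Coc}{\mathrm{Coc}}
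\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bS}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cofib}

\title{On the enveloping algebra of a spectral pre-Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

J.-M. Oudom and D. Guin proved in \cite{O-G} that the enveloping algebra of a pre-Lie algebra $L$, over any commutative ring, is the symmetric coalgebra $S(L)$ with the product
$$A*B=(A\circ B_{(1)})B_{(2)}.$$
Their theorem was revisited by T. Schedler \cite{Sc} and extended to post-Lie algebras by K. Ebrahimi-Fard, A. Lundervold and H. Munthe-Kaas \cite{ELM}. In characteristic zero it has a converse, in terms of right-sided Hopf algebras \cite{L-R,M-P}. Meanwhile, Lie algebras and their enveloping algebras have been lifted to stable homotopy theory \cite{Ci,Kn,He}. There, the Poincar\'e--Birkhoff--Witt theorem of O. Antol\'{\i}n Camarena, L. Brantner and G. Heuts \cite[Corollary 1.10]{ABH} recovers the symmetric algebra as the associated graded of a filtration. This filtration need not split: over $\mathbb F_p$, the enveloping and symmetric algebras can have different homology groups.

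The purpose of this paper is to prove the theorem of \cite{O-G}, together with its converse, over the sphere spectrum, and more generally in every stable presentably symmetric monoidal $\infty$-category. We show that the loop object of the Lie algebra underlying a spectral pre-Lie algebra is trivial. Its enveloping Hopf algebra is therefore a symmetric coalgebra, with a coherently associative product given by the above formula (Theorem \ref{main}), and all its higher enveloping algebras split as well (Corollary \ref{higher}). This construction is an equivalence between spectral pre-Lie algebras and right-sided Hopf algebras (Theorem \ref{converse}). No hypothesis of characteristic, connectivity or finiteness is made. The theorem of \cite{O-G} is what one reads on $\pi_0$ when the algebra is discrete. The inductive computations of \cite{O-G} do not provide the higher homotopies that are needed here, and we replace them by a description of pre-Lie algebras as excisive functors.

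The first part contains the definitions, the results that we quote, and examples. The products $\circ$ and $*$ are constructed in the second part. In the third, rooted trees serve to show that a pre-Lie algebra can be recovered from its excisive functor, and the fourth deduces the converse. In the last part, we compare our construction with the classical one, and we check that the splitting fails for general Lie algebras.

Throughout, $\cC$ is a stable presentably symmetric monoidal $\infty$-category with unit $\one$. Algebras, coalgebras and actions are homotopy coherent, and $\Mod_H$ denotes right $H$-modules. A \emph{base change} is a symmetric monoidal colimit-preserving functor between two such $\infty$-categories.

\section{Spectral pre-Lie algebras.}

For a non-empty finite set $J$, let $\Com(J)$ be a point and let $\Perm(J)=J$. Both are operads; in $\Perm$, the composite of $j\in J$ with elements $k_i\in K_i$, $i\in J$, is $k_j$. To either operad $Q$, M. Ching \cite{Ci} associates a cooperad $BQ$ of finite pointed complexes. Away from the base point, a point of $BQ(K)$ is a weighted tree with set of leaves $K$ and vertices labelled by $Q$. For $K=\coprod_{j\in J}K_j$, the structure map cuts the tree:
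$$BQ(K)\longrightarrow BQ(J)\wedge\bigwedge_{j\in J}BQ(K_j),\qquad t\longmapsto (t_0;(t_j)_{j\in J}).$$

\begin{definition}
Let $\bS$ be the sphere spectrum, and consider the operads $\bL=\Map(B\Com,\bS)$ and $\bP=\Map(B\Perm,\bS)$. Their algebras in $\cC$ are the \emph{spectral Lie algebras} and the \emph{spectral pre-Lie algebras}. They form $\infty$-categories $\Lie(\cC)$ and $\PreLie(\cC)$. The map $\Perm\to\Com$ induces $\bL\to\bP$, hence a functor $L\mapsto L_{Lie}$.
\end{definition}

We write $u$ for the forgetful functors to $\cC$. They are conservative, and they preserve limits and sifted colimits. As the binary operations have degree $-1$, the object which plays the role of the classical underlying module is
$$|L|:=\Sigma^{-1}u(L).$$
We denote by $P$ the left adjoint of $L\mapsto|L|$ on $\PreLie(\cC)$.

Let $\Seq$ be the $\infty$-category of symmetric sequences of spectra with Day convolution, and let $x\in\Seq$ be $\bS$ in arity one. Every object of every $\cC$ is the image of $x$ under a base change $\Seq\to\cC$ \cite[\S2.1]{B-H}.

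The homology of the dual of a Koszul operad is its algebraic Koszul dual \cite[\S9]{Ci}. The operad $\Perm$ is Koszul over $\Z$ \cite{Ch-V}, and its dual is the pre-Lie operad, which has the labelled rooted trees as a basis \cite{Ch-L}. These results give the following.

\begin{proposition}\label{homology}
The integral homology of the finite spectra $\Sigma^{n-1}\bL(n)$ and $\Sigma^{n-1}\bP(n)$ is concentrated in degree zero. There it forms the classical Lie and pre-Lie operads, the latter being free of rank $n^{n-1}$ in arity $n$. The map $\bL\to\bP$ induces $[a,b]=a\circ b-b\circ a$.\qed
\end{proposition}

Here $B\Perm(2)$ is a wedge of two circles, and $a\circ b$ is dual to the circle whose label is the input $a$. The common sign of the two operations will be fixed in (\ref{pizero}).

\subsection{First examples.}

\begin{example}\label{discrete}
Let $\Bbbk$ be a commutative ring and $\cC=\Mod_\Bbbk$ its derived $\infty$-category. By (\ref{homology}), every differential graded pre-Lie $\Bbbk$-algebra, and in particular every ordinary one, is $|L|$ for a spectral pre-Lie algebra $L$.
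\end{example}

\begin{example}
Taking the first letter of a word is a map from the associative operad to $\Perm$. The associative operad is its own Koszul dual up to a shift \cite{C-S}. So every associative algebra in $\cC$, for instance every associative ring spectrum, is of the form $|L|$.
\end{example}

\subsection{Enveloping algebras.}

Let $\triv:\cC\to\Lie(\cC)$ be the trivial algebra functor, so that $u\circ\triv=\mathrm{id}$. Its left adjoint $\CE$ takes $\h$ to the realization of the bar construction $[k]\mapsto\bL^{\circ k}(u\h)$. The unit $\eta:u\h\to\CE(\h)$ is the map from the $0$-simplices. Put $\CE_+=\one\oplus\CE$. We quote the following from \cite{Kn,He}; for spectra, see also \cite[Theorem C and \S2.3]{B-H}.

\begin{proposition}\label{kunneth}
The functor $\CE_+$ lifts to a functor with values in cocommutative coalgebras which preserves finite products. In particular it is symmetric monoidal from $(\Lie(\cC),\times)$ to $(\cC,\otimes)$. The comonad $\CE\circ\triv$ is
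$$S^+(W)=\bigoplus_{n\geq1}S^n(W),\qquad S^n(W)=(W^{\otimes n})_{h\mathfrak S_n},$$
and its coalgebras are the conilpotent divided power cocommutative coalgebras.\qed
\end{proposition}

These structures are defined at the level of the operad, so they commute with base change. The addition and the diagonal of $W$ give $S(W):=\CE_+(\triv W)$ a commutative product, written $AB$, and a cocommutative coproduct $\Delta$. This is the usual symmetric Hopf algebra. Indeed, the map to $S(W)$ from the free commutative algebra on $W$ is a sum of transformations between homogeneous functors, and on their multilinear parts it is the K\"unneth equivalence of (\ref{kunneth}).

\begin{definition}[\cite{Kn,He}]
The enveloping Hopf algebra of $\g\in\Lie(\cC)$ is $U(\g)=\CE_+(\Omega\g)$, the product being induced by the group structure of the loop object $\Omega\g=0\times_\g0$. The $\mathbb E_n$-enveloping algebra is $U_n(\g)=\CE_+(\Omega^n\g)$.
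\end{definition}

For the comparison with the definition by a universal property, see \cite{Kn} and \cite[Theorem 1.8]{ABH}. Since $u(\Omega\g)=|\g|$, we have a natural map $\eta:|\g|\to U(\g)$.

\subsection{Affine Lie algebras.}

Let $\Sf$ be the $\infty$-category of finite \emph{unpointed} spaces. A functor on $\Sf$ is \emph{excisive} if it takes pushouts to pullbacks. For $W$ in a stable $\infty$-category, $X\otimes W$ denotes the colimit of the constant diagram $W$ indexed by $X$. The functors on $\Sf$ which preserve finite colimits are exactly the functors $X\mapsto X\otimes W$, and maps between them are determined at the point.

\begin{definition}
An \emph{affine Lie algebra} is an excisive functor $F:\Sf\to\Lie(\cC)$ such that $F(\emptyset)=0$. Equivalently, $uF(X)\simeq X\otimes uF(*)$ naturally in $X$. These functors form a full subcategory $\Aff(\cC)$ of $\Fun(\Sf,\Lie(\cC))$. We put $|F|=|F(*)|$.
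\end{definition}

If $L$ is an ordinary pre-Lie algebra and $X$ is a set, then $\Z[X]\otimes L$ is a pre-Lie algebra for
\begin{equation}\label{XL}
(e\otimes a)\circ(f\otimes b)=e\otimes(a\circ b),\qquad e,f\in X.
\end{equation}
Its commutator is an instance of the classical bracket on the tensor product of algebras over Koszul dual operads. This construction survives over the sphere.

\begin{proposition}\label{Phi}
There is a functor $\Phi:\PreLie(\cC)\to\Aff(\cC)$, compatible with base change, such that $\Phi(L)(*)=L_{Lie}$.
\end{proposition}

\begin{proof}
Composing the labels of a tree $t\in B\Perm(K)$ gives a leaf $r(t)\in K$. The function $r$ is locally constant away from the base point. When $t$ is cut into trees $(t_0;(t_j))$, we have
\begin{equation}\label{leaf}
r(t)=r(t_{r(t_0)}).
\end{equation}
For a finite complex $X$, consider the orthogonal spectra $\bP_X(K)=\Map(B\Perm(K),\Sigma^\infty X_+)$. The cutting maps make $\bP_X$ a right $\bP$-module. We define a left action $\bP(J)\wedge\bigwedge_j\bP_X(K_j)\to\bP_X(K)$ by
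$$\varphi\wedge\bigwedge_jf_j\longmapsto\Big(t\mapsto \mathrm{pr}_{r(t_0)}\big(\varphi(t_0)\wedge\bigwedge_jf_j(t_j)\big)\Big),$$
where $\mathrm{pr}_j:\Sigma^\infty(X^J)_+\to\Sigma^\infty X_+$ is the $j$-th projection. This action is unital. It commutes with the right action because cutting is coassociative. It is associative for the same reason, since by (\ref{leaf}) the two iterated actions project to the same coordinate.

Thus $\bP_X$ is a $\bP$-bimodule, strictly functorial in $X$, and $\bP_*=\bP$. The assembly map $X_+\wedge\bP\to\bP_X$ is a map of right modules, and it is a stable equivalence because each $B\Perm(K)$ is finite. In particular, $X\mapsto\bP_X$ descends to $\Sf$. The relative composition product $\bP_X\circ_\bP L$ is then a spectral pre-Lie algebra with underlying object $X\otimes uL$. We set $\Phi(L)(X)=(\bP_X\circ_\bP L)_{Lie}$.
\end{proof}

For a finite set $X$, the binary operation of $\bP_X\circ_\bP L$ is given by (\ref{XL}), by the definition of the left action in arity two.

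\section{The $\boldsymbol\circ$ and $\boldsymbol *$ products on $\boldsymbol{S(|L|)}$.}

We will use two general results. First, a right adjoint between presentable $\infty$-categories is monadic if it is conservative and preserves realizations; and a functor between two $\infty$-categories monadic over the same base is an equivalence if it commutes with the forgetful functors and preserves free objects \cite[4.7.3.5, 4.7.3.16]{HA}. We call this the \emph{monadic criterion}.

Second, let $\cD$ have finite limits and sequential colimits which commute with each other. Then the inclusion of the excisive functors in $\Fun(\Sf,\cD)$ has a left adjoint, Goodwillie's $P_1$ \cite[6.1.1.10]{HA}. It is the colimit of the iterates of
$$E\longmapsto\big(X\mapsto E(*)\times_{E(S^0\star X)}E(*)\big),$$
where $S^0\star X$ is the unreduced suspension. It does not change the value at the point. It commutes with every functor that preserves finite limits and sequential colimits.

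\begin{notation}
For $\g\in\Lie(\cC)$, put $G=\Omega\g$ and $H=U(\g)$. Let $I=\fib(H\to\one)$ be the augmentation ideal, whose underlying object is $\CE(G)$. Let $\Lie^G$ be the $\infty$-category of objects of $(\Lie(\cC),\times)$ with a right action of $G$. Let $\cM$ be the $\infty$-category of pairs $(M,\delta)$, where $\delta:I\to M$ is a map in $\Mod_H$.
\end{notation}

\begin{lemma}\label{groups}
The functor $\Omega$ is an equivalence from $\Lie(\cC)$ to its group objects. The fibre over $0\to\g$ is an equivalence $\Lie(\cC)_{/\g}\to\Lie^G$.
\end{lemma}

\begin{proof}
As a group object, $\Omega\g$ is the \v Cech nerve of $0\to\g$, and the left adjoint of $\Omega$ is realization. Both functors commute with $u$. In the stable $\infty$-category $\cC$ they are inverse equivalences, so the same holds in $\Lie(\cC)$.

Pulling the \v Cech nerve back along $\h\to\g$ gives the action of $G$ on the fibre. The functor $\fib:\Lie(\cC)_{/\g}\to\Lie(\cC)$ is conservative and preserves realizations, as one checks in $\cC$. Its left adjoint takes $\h$ to $\h\to0\to\g$, whose fibre is the free $G$-object $\h\times G$. The monadic criterion applies.
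\end{proof}

\begin{lemma}\label{adjunction}
The adjunction between $\CE$ and $\triv$ lifts, with its unit and counit, to an adjunction
$$\CE:\Lie^G\rightleftarrows\cM:\bA.$$
In particular, $\bA(M,\delta)$ is $\triv(M)$ equipped with an action of $G$.
\end{lemma}

\begin{proof}
Let $\cC_{\one//\one}$ be the $\infty$-category of retractions $\one\to N\to\one$, with the induced tensor product. It is equivalent to $\cC$ by $N\mapsto\fib(N\to\one)$. So $\CE_+:\Lie(\cC)\to\cC_{\one//\one}$ is a symmetric monoidal functor, whose right adjoint is $N\mapsto\triv\fib(N\to\one)$. This right adjoint is lax monoidal. Hence the adjunction lifts to one between $G$-modules and $H$-modules, the lifted right adjoint being followed by restriction along the unit at $G$.

An $H$-module in $\cC_{\one//\one}$ is an $H$-module $N$ with an $H$-linear map to $\one$ and a section of this map in $\cC$. Since $H$ is the free module on $\one$, this is a factorization $H\to N\to\one$ of the augmentation in $\Mod_H$. As $\Mod_H$ is stable, taking fibres over $\one$ identifies such factorizations with $\cM$. The inverse is $(M,\delta)\mapsto H\amalg_IM$.
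\end{proof}

One should think of $\bA(M,\delta)$ as an affine space, on which $G$ acts with linear part $M$ and translation part $\delta$.

Let $\Exc(\cD)$ denote the excisive functors $\Sf\to\cD$ which preserve the terminal object.

\begin{lemma}\label{linear}
The functor $E\mapsto(P_1\CE\,E)(\emptyset)$ is an equivalence $\Exc(\Lie^G)\to\cM$. If it takes $E$ to $(M,\delta)$, then
$$(P_1\CE\,E)(X)\simeq(M_X,\delta_X),\qquad E(X)\simeq\bA(M_X,\delta_X),$$
where $M_X=\cof(X\otimes M\to M)$ and $\delta_X$ is the composite $I\to M\to M_X$.
\end{lemma}

\begin{proof}
Since $\emptyset$ is initial, an object of $\Exc(\cM)$ is an object $N$ of $\Exc(\Mod_H)$ with a map $I\to N(\emptyset)$. The functor $X\mapsto\fib(N(\emptyset)\to N(X))$ preserves finite colimits and has value $N(\emptyset)$ at the point. So it is $X\otimes N(\emptyset)$. Evaluation at $\emptyset$ is therefore an equivalence $\Exc(\cM)\to\cM$, with inverse $(M,\delta)\mapsto(X\mapsto(M_X,\delta_X))$.

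It remains to see that the adjunction
$$P_1\CE:\Exc(\Lie^G)\rightleftarrows\Exc(\cM):\bA$$
is an equivalence. As $\bA$ is conservative, it suffices to treat the unit. Finite limits and sequential colimits in $\Lie^G$ and in $\cM$ are computed in $\cC$. We must therefore show that $uE\to P_1\CE\,E$ is an equivalence of functors with values in $\cC$. This follows from the usual computation of the stabilization of a category of algebras (compare \cite{B-M}), which runs as follows.

On functors with values in $\cC$, $P_1$ commutes with colimits and with tensoring by a spectrum. For $n\geq2$, we have
$$P_1\big((uE)^{\otimes n}\big)=\operatorname*{colim}_k\ \Sigma^{-k}(\Sigma^kuE)^{\otimes n}=0,$$
because the transition maps are induced by the diagonal $S^1\to S^n$, which is null. Since $\bL(1)=\bS$, the degeneracy $uE\to\bL^{\circ k}(uE)$ is the inclusion of a summand. Its complement is a sum of terms $(Z_n\otimes(uE)^{\otimes n})_{h\mathfrak S_n}$, with $Z_n$ a spectrum and $n\geq2$. So $P_1$ turns the bar construction into a constant simplicial object. Hence $uE\simeq P_1uE\to P_1\CE\,E$ is an equivalence.
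\end{proof}

Classically, a pre-Lie structure on a Lie algebra amounts to a bijective $1$-cocycle with values in a module; see the survey \cite{Bu}. Here is the corresponding notion.

\begin{definition}
A map $\delta:I\to M$ of right $U(\g)$-modules is an \emph{invertible cocycle} if $\delta\eta:|\g|\to M$ is an equivalence in $\cC$. The triples $(\g,M,\delta)$ with this property form an $\infty$-category $\Coc(\cC)$.
\end{definition}

\begin{proposition}\label{affcoc}
There is an equivalence $\Aff(\cC)\simeq\Coc(\cC)$, compatible with base change, which takes $F$ to a triple with $\g=F(*)$.
\end{proposition}

\begin{proof}
For any excisive $F:\Sf\to\Lie(\cC)$, put $\g=F(*)$ and $E(X)=\fib(F(X)\to\g)$. Then $E\in\Exc(\Lie^G)$, and we put $(M,\delta)=(P_1\CE\,E)(\emptyset)$. This is a functor from all excisive functors to all triples $(\g,M,\delta)$, invertible or not. It commutes with base change, since it is built from $\CE_+$, finite limits and colimits.

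Its source and target are cartesian fibrations over $\Lie(\cC)$. A map $\g'\to\g$ acts on the source by $F\mapsto F\times_\g\g'$, and on the target by restriction of scalars. The first operation does not change the underlying Lie algebras $E(X)$, hence does not change the underlying object of $M$. So our functor preserves cartesian morphisms. It is an equivalence on each fibre by (\ref{groups}) and (\ref{linear}), and is therefore an equivalence.

Finally, $F(\emptyset)=0$ means that $E(\emptyset)\simeq\bA(M,\delta)$ is initial in $\Lie^G$. The initial object is $G$, and $\CE$ takes it to $(I,\mathrm{id})$. So the unique equivariant map
\begin{equation}\label{orbit}
c:G\longrightarrow\bA(M,\delta)
\end{equation}
is adjoint to $\delta$, and $u(c)=\delta\eta$. Hence $F(\emptyset)=0$ if and only if $\delta$ is invertible.
\end{proof}

In the following statement, formulas in Sweedler's notation stand for homotopies between the corresponding composites in $\cC$.

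\begin{theorem}\label{main}
Let $L$ be a spectral pre-Lie algebra in $\cC$, and let $V=|L|$.
\begin{enumerate}
\item[(i)] There is a natural equivalence of spectral Lie algebras $\Omega L_{Lie}\simeq\triv(V)$ which is the identity on $V$. It yields an associative product $*$ on $S(V)$, with the usual unit, and a natural equivalence of cocommutative Hopf algebras
$$U(L_{Lie})\simeq(S(V),*,\Delta)$$
which is the identity on $V$.
\item[(ii)] This Hopf algebra acts on the right on each $S^n(V)$. The resulting action $\circ$ makes $S(V)$, with its usual product and coproduct, a commutative algebra in module coalgebras. In particular,
$$A\circ1=A,\qquad(A\circ B)\circ C=A\circ(B*C),\qquad AB\circ C=(A\circ C_{(1)})(B\circ C_{(2)}).$$
\item[(iii)] The usual product is a map of right modules $(S(V),\circ)\otimes(S(V),*)\to(S(V),*)$. In particular,
$$A*B=(A\circ B_{(1)})B_{(2)}.$$
\end{enumerate}
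\end{theorem}

\begin{proof}
Let $(\g,M,\delta)$ correspond to $\Phi(L)$ under (\ref{affcoc}). Then $\g=L_{Lie}$, and we identify $V$ with $M$ by $\delta\eta$.

(i) Forgetting the action in (\ref{orbit}) gives the equivalence $c:\Omega\g\to\triv(V)$. We transport the group structure along $c$ and apply $\CE_+$. On both sides the coproduct is induced by the diagonal, and the unit by the map from $0$. The assertion about $V$ follows from the naturality of $\eta$.

(ii) The functor $\Mod_H\to\cM$, $N\mapsto(N,0)$, preserves products, and so does $\bA$. Hence $\bA(M,0)$ is a commutative group object of $\Lie^G$, which lifts $\triv(V)$ with its addition. Applying $\CE_+$, we obtain an action $\circ$ of $H$ on $S(V)$ with the stated compatibilities.

The same construction can be made in the $\mathbb N$-graded objects of $\cC$, with $\g$ in weight $0$ and $M$ in weight $1$, since the zero map is homogeneous. There $H$ has weight $0$, and $S^n(V)$ is the part of weight $n$ of $S(V)$. Forgetting the grading is a base change. So $\circ$ is a direct sum of actions on the $S^n(V)$. Note that the action on $S^1(V)$ is that of $M$, because the counit $S^+(M)\to M$ is $H$-linear.

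(iii) As $c$ is equivariant, the $H$-module $\CE_+\bA(M,\delta)$ is $S(V)$ with right multiplication by $*$. The addition of $M$ is a morphism
$$(M,0)\times(M,\delta)=\big(M\oplus M,(0,\delta)\big)\longrightarrow(M,\delta)$$
in $\cM$. The functor $\CE_+\bA$ takes it to the usual product of $S(V)$. This product is therefore $H$-linear for the diagonal action on its source, that is,
$$(AC)*B=(A\circ B_{(1)})(C*B_{(2)}).$$
Taking $C=1$ gives the last formula.
\end{proof}

\begin{corollary}\label{higher}
For every $n\geq1$, there is a natural equivalence $U_n(L_{Lie})\simeq S(\Sigma^{1-n}V)$ of $\mathbb E_{n-1}$-algebras in cocommutative coalgebras, where the right side has its usual commutative product.
\end{corollary}

\begin{proof}
By (\ref{main}.i), we have $\Omega^nL_{Lie}\simeq\triv(\Omega^{n-1}V)$ as $\mathbb E_{n-1}$-monoids. Since $\cC$ is additive, the $\mathbb E_{n-1}$-monoid structure of $\Omega^{n-1}V$ is its addition. Now apply $\CE_+$.
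\end{proof}

\begin{remark}
In characteristic zero, the loop object of every Lie algebra is trivial. D. Gaitsgory and N. Rozenblyum use this fact in their treatment of enveloping algebras \cite[Chapter 6]{G-R}, and the idea of splitting $U(\g)$ by trivializing $\Omega\g$ comes from there. By (\ref{failure}) below, the fact itself does not extend beyond characteristic zero.
\end{remark}

\section{The case of free algebras and rooted trees.}

We now prove that $\Phi$ is an equivalence, by comparing free objects.

\begin{lemma}\label{monadic}
The functor $\Aff(\cC)\to\cC$, $F\mapsto|F|$, is monadic. Its left adjoint $\mathcal F$ commutes with base change.
\end{lemma}

\begin{proof}
The $\infty$-category $\Aff(\cC)$ is the pullback of $u:\Fun(\Sf,\Lie(\cC))\to\Fun(\Sf,\cC)$ along $W\mapsto(X\mapsto X\otimes W)$. Both functors preserve limits and sifted colimits. So $\Aff(\cC)$ is presentable and $F\mapsto|F|$ is a right adjoint \cite[5.5.3.18]{HTT}. It preserves sifted colimits and is conservative, hence it is monadic.

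A base change and its right adjoint induce an adjunction on Lie algebras, computed on underlying objects. Both functors are exact, so they also induce an adjunction on affine Lie algebras. The right adjoint commutes with $F\mapsto|F|$. Hence the left adjoint commutes with $\mathcal F$.
\end{proof}

For ordinary free pre-Lie algebras, the next statement is due to F. Chapoton and M. Livernet \cite{Ch-L}.

\begin{lemma}\label{freemodule}
Let $(\g,M,\delta)$ correspond to $F=\mathcal F(W)$. Then $M\simeq W\otimes H$ as a right $H$-module.
\end{lemma}

\begin{proof}
For $N\in\Mod_H$, let $D_N:\Sf\to\Lie(\cC)_{/\g}$ correspond under (\ref{groups}) to $X\mapsto\bA(X\otimes N,0)$. It is excisive, and $D_N(\emptyset)=\g$. So $F_N=F\times_\g D_N$ is an affine Lie algebra. We compute the space of sections of $F_N\to F$ in two ways, both natural in $N$.

The map $D_N(*)\to\g$ has fibre $\triv(N)$, and $\emptyset\to*$ gives it a section. Thus $|F_N|\simeq|F|\oplus\Sigma^{-1}N$ over $|F|$. As $F$ is free, the space of sections is $\Map_\cC(\Sigma W,N)$.

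On the other hand, a section is a map $F\to D_N$ over $\g$. By (\ref{adjunction}), the universal property of $P_1$, and (\ref{linear}), this is a natural transformation $(M_X,\delta_X)\to(X\otimes N,0)$ in $\cM$. Equivalently, it is a natural transformation $\cof(\delta_X)\to X\otimes N$ in $\Mod_H$. There is a cofibre sequence of functors of $X$
$$\cof(\delta)\longrightarrow\cof(\delta_X)\longrightarrow X\otimes\Sigma M.$$
The first functor is constant, and $X\otimes N$ vanishes on the initial object $\emptyset$. So the spectrum of maps from the first functor to $X\otimes N$ is zero. The space of sections is therefore that of the transformations $X\otimes\Sigma M\to X\otimes N$, which is $\Map_H(\Sigma M,N)$. The Yoneda lemma concludes.
\end{proof}

\begin{proposition}\label{equivalence}
The functor $\Phi:\PreLie(\cC)\to\Aff(\cC)$ is an equivalence.
\end{proposition}

\begin{proof}
By the monadic criterion, we have to show that the canonical map $\theta:\mathcal F(W)\to\Phi P(W)$ is an equivalence. By base change, we may take $\cC=\Seq$ and $W=x$.

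Put $Y=|\mathcal F(x)|$. The equivalence (\ref{orbit}) gives $Y\simeq M$ and $H\simeq S(Y)$. With (\ref{freemodule}), we get $Y\simeq x\otimes S(Y)$. Hence $Y(\emptyset)=0$ and, for a non-empty finite set $K$,
$$Y(K)\simeq\bigoplus_{k\in K}\ \bigoplus_{\pi}\ \bigotimes_{J\in\pi}Y(J),$$
where $\pi$ runs over the partitions of $K\setminus\{k\}$. This is the recursion which builds a rooted tree from its root and its branches. By induction, $Y(n)$ is a sum of copies of $\bS$ indexed by the $n^{n-1}$ rooted trees on $n$ labelled vertices.

By (\ref{homology}), $|P(x)|$ is connective, and $\pi_0|P(x)|$ is the free pre-Lie algebra on $x$ in symmetric sequences of abelian groups. Let $Q$ be the image of $\pi_0Y$ in it. It contains $x$. Evaluate $\theta$ on a set $\{e,f\}$ with two elements. The image of $\pi_0$ is then $(e\otimes Q)\oplus(f\otimes Q)$, and it is closed under the bracket. By (\ref{XL}),
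$$[e\otimes a,f\otimes b]=e\otimes(a\circ b)-f\otimes(b\circ a).$$
So $Q$ is closed under $\circ$, and is the whole of $\pi_0|P(x)|$.

Thus $Y(n)\to|P(x)|(n)$ is surjective on $H_0$. Both are finite spectra whose homology is concentrated in degree zero and free of rank $n^{n-1}$. The map is therefore an equivalence.
\end{proof}

\section{The link with right-sided Hopf algebras.}

In characteristic zero, a Hopf algebra structure on the coalgebra $S(V)$ is called right-sided when $\bigoplus_{n\geq2}S^n(V)$ is a right ideal \cite{L-R}. This says that the projection $S^+(V)\to V$ is a map of right modules. In our setting, this condition becomes a structure.

Let $\cK$ be the full subcategory of the conilpotent divided power cocommutative coalgebras spanned by the cofree ones. By (\ref{kunneth}), after adjoining units, its products are given by the tensor product. So a group object of $\cK$ has an underlying cocommutative Hopf algebra.

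\begin{definition}
A \emph{right-sided Hopf algebra} in $\cC$ is a group object of $\cK$, with underlying Hopf algebra $H=\one\oplus I$, together with a map of right $H$-modules $\delta:I\to M$ such that the induced map of coalgebras $I\to S^+(M)$ is an equivalence.
\end{definition}

\begin{theorem}\label{converse}
The construction $L\mapsto(S(|L|),*,\Delta)$, with the projection $S^+(|L|)\to|L|$, is an equivalence from $\PreLie(\cC)$ to the $\infty$-category of right-sided Hopf algebras in $\cC$.

Moreover, for every spectral Lie algebra $\g$, the space of spectral pre-Lie structures on $\g$ is equivalent to the space of invertible cocycles of $\g$.
\end{theorem}

\begin{proof}
By (\ref{equivalence}) and (\ref{affcoc}), we have $\PreLie(\cC)\simeq\Coc(\cC)$ over $\Lie(\cC)$. Taking the fibre over $\g$ gives the second assertion.

For any Lie algebra $\h$, the maps $\h\to\triv(W)$ and the coalgebra maps $\CE(\h)\to S^+(W)$ both identify with the maps $\CE(\h)\to W$ in $\cC$. So $\CE$ is an equivalence from the full subcategory of the Lie algebras equivalent to trivial ones onto $\cK$. This subcategory is closed under products. By (\ref{groups}), the functor $\g\mapsto U(\g)$ therefore identifies the group objects of $\cK$ with the Lie algebras $\g$ such that $\Omega\g$ is equivalent to a trivial algebra.

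For such a $\g$ and a module map $\delta:I\to M$, the induced map $I\to S^+(M)$ is $\CE(c)$, with $c$ as in (\ref{orbit}). It is an equivalence if and only if $c$ is one, that is, if and only if $\delta$ is an invertible cocycle. Conversely, if any $\g$ has an invertible cocycle, then $c$ trivializes $\Omega\g$. Hence $\Coc(\cC)$ is equivalent to the $\infty$-category of right-sided Hopf algebras. Finally, $\CE(c)$ carries $\delta$ to the counit $S^+(M)\to M$, which is the projection.
\end{proof}

\section{The link with the classical construction.}

We write $\mathcal U$ for the classical enveloping algebra. The next two lemmas are expected of any enveloping algebra (see \cite{Kn}); we include proofs in order to fix the conventions.

\begin{lemma}\label{tensor}
If $\g$ is the free spectral Lie algebra on $\Sigma W$, then $U(\g)$ is the tensor algebra $T(W)$.
\end{lemma}

\begin{proof}
We may assume $W=x\in\Seq$. The algebra map $T(x)\to U(\g)$ induced by $\eta$ is an equivalence in arities $0$ and $1$. By (\ref{kunneth}) and (\ref{groups}), the bar construction of $U(\g)$ is $\CE_+(\g)=\one\oplus\Sigma x$. This is also the bar construction of $T(x)$, so both vanish in arities $n\geq2$. The skeletal filtration of either bar construction in arity $n$ is finite. Its first piece is the suspension of the algebra in arity $n$, and its other pieces involve only lower arities. We conclude by induction on $n$.
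\end{proof}

\begin{lemma}\label{pizero}
For a suitable choice of the sign in (\ref{homology}), the following holds. If $\cC$ is $\Seq$ or $\Mod_\Bbbk$ and $|\g|$ is connective, then $\eta$ induces an isomorphism of Hopf algebras $\mathcal U(\pi_0|\g|)\to\pi_0U(\g)$.
\end{lemma}

\begin{proof}
First let $\g$ be free on $\Sigma x$. By the bar construction defining $\CE$, the cofibre of $\eta:|\g|(2)\to U(\g)(2)$ is $\Sigma\bL(2)=\bS$. So $\eta$ sends the generator $[a,b]$ to an antisymmetric element of $\pi_0T(x)(2)=\Z ab\oplus\Z ba$, and the quotient by this element is $\Z$. The element is thus $\pm(ab-ba)$, and we choose the sign of the bracket so that it is $ab-ba$.

By naturality and base change, we get an algebra map $\mathcal U(\pi_0|\g|)\to\pi_0U(\g)$ for every $\g$ as in the statement. It is an isomorphism when $\g$ is free on $\Sigma W$ with $W$ connective, by (\ref{homology}) and (\ref{tensor}). Any $\g$ with $|\g|$ connective is the realization of its bar resolution by such algebras. Both sides take this realization to a reflexive coequalizer, so the map is always an isomorphism. Finally, the image of $\eta$ is primitive, because the diagonal $|\g|\to|\g\times\g|$ is the sum of the two inclusions.
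\end{proof}

\begin{proposition}
Let $V$ be an ordinary pre-Lie algebra over a commutative ring $\Bbbk$, viewed as in (\ref{discrete}). On $\pi_0$, the products $\circ$ and $*$ of (\ref{main}) are those of \cite[\S2]{O-G}, and the equivalence of (\ref{main}.i) is the isomorphism of that paper.
\end{proposition}

\begin{proof}
We first identify the restriction $\circ':V\otimes V\to V$ of the action. It is given by $a\circ'b=\delta(\eta(a)\eta(b))$. Since $\delta$ is $H$-linear and $\delta\eta=\mathrm{id}$, it follows from (\ref{pizero}) that, on $\pi_0$,
$$a\circ'b-b\circ'a=[a,b],\qquad(a\circ'b)\circ'd-(a\circ'd)\circ'b=a\circ'[b,d].$$
So $\circ'$ is a pre-Lie product with the given commutator. This applies equally to $P(x)$ in $\Seq$. As $\circ'$ is natural and commutes with base change, it is determined by that case. Hence there are universal integers $\lambda,\mu$ such that
$$a\circ'b=\lambda\,a\circ b+\mu\,b\circ a,\qquad\lambda-\mu=1.$$
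Expand $(a\circ'b)\circ'd-a\circ'(b\circ'd)$ in the basis of rooted trees. The tree with root $b$ and two leaves has coefficient $\lambda\mu-\lambda\mu=0$. The tree with root $d$ and two leaves has coefficient $-\mu^2$. Symmetry in $b$ and $d$ forces $\mu=0$, so $\circ'$ is the given product.

Now $\pi_0S(V)$ is the ordinary symmetric Hopf algebra of $V$. For $a,d\in V$ and $B\in\pi_0S(V)$, we have $B*d=Bd+B\circ d$ by (\ref{main}.iii). Then (\ref{main}.ii) gives
$$a\circ Bd=(a\circ B)\circ d-a\circ(B\circ d).$$
This rule and the first and third formulas of (\ref{main}.ii) are the three rules which determine the extension of $\circ$ in \cite[\S2]{O-G}. The products $*$ then agree by (\ref{main}.iii). Finally, by (\ref{pizero}), the equivalence (\ref{main}.i) induces a Hopf algebra isomorphism $\mathcal U(V_{Lie})\to(\pi_0S(V),*,\Delta)$ which is the identity on $V$. There is only one algebra map with this property.
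\end{proof}

Over a field, every ordinary Lie algebra has an enveloping algebra isomorphic to its symmetric coalgebra. For spectral Lie algebras this fails even on underlying objects.

\begin{proposition}\label{failure}
Let $R$ be a connective commutative ring spectrum such that $\pi_0R$ is not a $\mathbb Q$-algebra. Let $\g$ be the free spectral Lie algebra on $\Sigma R$ in $\Mod_R$. Then $U(\g)$ and $S(|\g|)$ are not equivalent as $R$-modules.
\end{proposition}

\begin{proof}
Some prime $p$ is not invertible in $\pi_0R$. By base change, we may assume that $R$ is a field of characteristic $p$. Then $U(\g)=T(R)$ is concentrated in degree zero, by (\ref{tensor}). But $R$ is a retract of $|\g|$, so $S^p(R)$ is a retract of $S(|\g|)$. Its homotopy groups are the groups $H_*(\mathfrak S_p;R)$, which are not concentrated in degree zero.
\end{proof}

\begin{thebibliography}{ABH}

\bibitem[ABH]{ABH} O. Antol\'{\i}n Camarena, L. Brantner, G. Heuts, \emph{Poincar\'e--Birkhoff--Witt theorems in higher algebra}, arXiv:2501.03116.

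\bibitem[B-M]{B-M} M. Basterra, M. Mandell, \emph{Homology and cohomology of $E_\infty$ ring spectra}, Math. Z. 249 (2005).

\bibitem[B-H]{B-H} M. Blans, G. Heuts, \emph{A characterization of the spectral Lie operad}, arXiv:2606.17313.

\bibitem[Bu]{Bu} D. Burde, \emph{Left-symmetric algebras, or pre-Lie algebras in geometry and physics}, Cent. Eur. J. Math. 4 (2006).

\bibitem[Ch-L]{Ch-L} F. Chapoton, M. Livernet, \emph{Pre-Lie algebras and the rooted trees operad}, Internat. Math. Res. Notices (2001), no. 8.

\bibitem[Ch-V]{Ch-V} F. Chapoton, B. Vallette, \emph{Pointed and multi-pointed partitions of type $A$ and $B$}, J. Algebraic Combin. 23 (2006).

\bibitem[Ci]{Ci} M. Ching, \emph{Bar constructions for topological operads and the Goodwillie derivatives of the identity}, Geom. Topol. 9 (2005).

\bibitem[C-S]{C-S} M. Ching, P. Salvatore, \emph{Koszul duality for topological $E_n$-operads}, Proc. London Math. Soc. 125 (2022).

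\bibitem[ELM]{ELM} K. Ebrahimi-Fard, A. Lundervold, H. Munthe-Kaas, \emph{On the Lie enveloping algebra of a post-Lie algebra}, J. Lie Theory 25 (2015).

\bibitem[G-R]{G-R} D. Gaitsgory, N. Rozenblyum, \emph{A study in derived algebraic geometry, Volume II}, Amer. Math. Soc., 2017.

\bibitem[He]{He} H. Heine, \emph{A derived Milnor--Moore theorem}, arXiv:2408.06917.

\bibitem[Kn]{Kn} B. Knudsen, \emph{Higher enveloping algebras}, Geom. Topol. 22 (2018).

\bibitem[L-R]{L-R} J.-L. Loday, M. Ronco, \emph{Combinatorial Hopf algebras}, in Quanta of Maths, Clay Math. Proc. 11 (2010).

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.

\bibitem[HA]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[M-P]{M-P} F. Menous, F. Patras, \emph{Right-handed Hopf algebras and the preLie forest formula}, arXiv:1511.07403.

\bibitem[O-G]{O-G} J.-M. Oudom, D. Guin, \emph{On the Lie envelopping algebra of a pre-Lie algebra}, arXiv:math/0404457.

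\bibitem[Sc]{Sc} T. Schedler, \emph{Connes--Kreimer quantizations and PBW theorems for pre-Lie algebras}, arXiv:0907.1717.

\end{thebibliography}

\end{document}
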